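\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,fullpage,enumerate,hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Se}{\mathbb{S}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\ot}{\otimes}
\newcommand{\Lot}{\otimes^{\mathbf{L}}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\HH}{HH}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Aut}{Aut}
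\DeclareMathOperator{\gr}{gr}

\begin{document}

\title{The isomorphism problem for generalized Clifford algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the Clifford algebra $C_f$ of a nondegenerate complex form $f$ of degree $d\ge3$ in $n\ge 2$ variables. We show that $C_f$ has global dimension $n-\lfloor n/d\rfloor-\lceil n/d\rceil$, and that it is Calabi--Yau exactly when $d$ divides $n+1$. When the global dimension is at least five, we prove that $C_f$, and even its derived category, determines $f$ up to a linear change of variables. This solves the isomorphism problem in every degree for $n\ge14$, and in every degree $d\ge7$ for $n\ge6$. The proof realises $C_f$ as a quotient of a category of graded matrix factorizations and computes its Hochschild cohomology in low degrees.
\end{abstract}

\maketitle

\section{Introduction}

The Clifford algebra of a quadratic form is the universal algebra in which the form becomes the square of a linear form. Roby \cite{Roby} made the same definition for a form $f$ of any degree $d$ on an $n$-dimensional vector space $V$:
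\[
C_f:=T(V)/(v^{\ot d}-f(v)\mid v\in V).
\]
For $d\ge3$ and $n\ge2$ this \emph{generalized Clifford algebra} is infinite-dimensional. It has mostly been studied through its finite-dimensional modules. Van den Bergh \cite{VdB} identified these with what are now called Ulrich bundles on the hypersurface $X_f=\{w^d=f\}\subset\PP^n$; see also \cite{BH,CKM1,CKM2}.

Structural results about the algebra itself mainly concern binary forms. Haile \cite{Haile} proved that the Clifford algebra of a binary cubic is an Azumaya algebra over an affine elliptic curve. For binary forms of higher degree, Kulkarni \cite{Kul} proved that a natural quotient of $C_f$ is Azumaya over the complement of a theta divisor in a Picard variety of $X_f$. Krashen and Lieblich \cite{KL} extended this picture to Clifford algebras of finite morphisms.

These results show that $C_f$ retains some of the geometry of $X_f$, and they lead to the isomorphism problem: \emph{does the algebra $C_f$ determine the form $f$?} The generating space $V$ is not part of the data, and it is not canonical, since every $v\in V$ with $f(v)\neq0$ is a unit by which one can conjugate. The associated graded algebra of $C_f$ does not depend on $f$ at all. We know of no earlier reconstruction result for forms in three or more variables.

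In this paper we answer the question positively once the number of variables exceeds a small bound. We also find the global dimension of $C_f$ for every $n$ and $d$.

\subsection{The isomorphism theorem}

We work over $\C$, and all functors are $\C$-linear. All forms have degree $d\ge3$, have $n\ge2$ variables, and are \emph{nondegenerate}, meaning that the partial derivatives have no common zero other than the origin. Two forms are \emph{equivalent} if they differ by a linear isomorphism of the underlying vector spaces. Set
\[
g=g(n,d):=n-\lfloor n/d\rfloor-\lceil n/d\rceil .
\]

\begin{thm}\label{thm:main}
Let $f$ and $f'$ be nondegenerate forms of degrees $d,d'$ in $n,n'$ variables. Assume that $g(n,d)\ge5$ and $g(n',d')\ge5$. The following are equivalent.
\begin{enumerate}[(i)]
\item The forms $f$ and $f'$ are equivalent.
\item The algebras $C_f$ and $C_{f'}$ are isomorphic.
\item The algebras $C_f$ and $C_{f'}$ are Morita equivalent.
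\item The algebras $C_f$ and $C_{f'}$ are derived equivalent.
\end{enumerate}
For the equivalence of (i), (ii) and (iii), it is enough to assume one of the two inequalities.
\end{thm}

The condition $g\ge5$ says that $n\ge14$ if $d=3$, that $n\ge10$ if $d=4$, that $n\ge8$ if $d=5$ or $6$, and that $n\ge6$ if $d\ge7$. We do not settle the isomorphism problem when $g\le4$. The remaining theorems need no assumption on $g$, and the first of them explains its meaning.

\begin{thm}\label{thm:gldim}
The algebra $C_f$ is homologically smooth. Its left global dimension, its right global dimension and its projective dimension as a bimodule all equal $g$. If $d$ divides $n+1$, then $C_f$ is Calabi--Yau of dimension $g$. Otherwise it is not twisted Calabi--Yau.
\end{thm}

Put $F=w^d-f$. Let $\cD$ be the dg-category of graded matrix factorizations of $F$, and let $k\in\cD$ be the object given by the residue field.

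\begin{thm}\label{thm:quotient}
The dg-quotient of $\cD$ by the objects $k(2),\dots,k(d-1)$ is Morita equivalent to $C_f$.
\end{thm}

Hochschild cohomology can change drastically on passing to a quotient. Here we can locate the change. Write $\Jac(F)$ for the Jacobian ring of $F$.

\begin{thm}\label{thm:HH}
For $0\le i\le g-2$ we have
\[
\HH^i(C_f)\cong\begin{cases}\Jac(F)_{id/2}&\text{if $i$ is even,}\\ 0&\text{if $i$ is odd.}\end{cases}
\]
These isomorphisms come from an algebra map $\bigoplus_j\Jac(F)_{jd}\to\bigoplus_j\HH^{2j}(C_f)$, which is injective on the $j$-th summand whenever $2j\le g-1$.
\end{thm}

If $g\ge5$, it follows that the cup product on $\HH^2(C_f)$ determines the $d$-th Veronese subring of $\Jac(F)$. We complete the proof of Theorem~\ref{thm:main} by recovering $f$ from this ring.

Theorem~\ref{thm:quotient} is a form of non-homogeneous Koszul duality in the sense of Positselski \cite{Pos}, with $f$ as the curvature. The underlying homogeneous theory, for relations of degree $d$, is due to Berger \cite{Ber} and to Berger, Dubois-Violette and Wambst \cite{BDW}. Its filtered version is due to Berger and Ginzburg \cite{BG} and to Fl{\o}ystad and Vatne \cite{FV}. We filter the tensor product of $C_f$ with an injective module so that the graded pieces are Koszul complexes, and we compute with socles of injective modules. For quadratic relations, the first technique is used by Fl{\o}ystad \cite{Flo}, and both are used by Bellamy, Castellan and Goodbody \cite[\S4]{BCG}.

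\subsection{Applications}

In Section~\ref{sec:applications} we list the hereditary generalized Clifford algebras. We show that all derivations of $C_f$ are inner when $g\ge3$, and we count its first order deformations when $g\ge4$. For each $g\ge5$ we also obtain a continuous family of Calabi--Yau algebras of dimension $g$, all with the same associated graded algebra, and we classify its members up to derived equivalence.

\subsection{Examples}

For a binary form, $g=1$. The condition $d\mid n+1$ then singles out the binary cubic. This agrees with Haile's theorem, since an affine elliptic curve has trivial canonical bundle.

A ternary quartic has $g=2$, so its Clifford algebra is $2$-Calabi--Yau. In this case $X_f$ is one of the K3 surfaces studied in \cite{CKM2}. A cubic in five variables also gives a $2$-Calabi--Yau algebra, although $X_f$ is now a fourfold. A quintic in four variables and a cubic in eight variables give $3$-Calabi--Yau algebras. The first Calabi--Yau algebras to which Theorem~\ref{thm:main} applies have dimension five; they come from forms of degree seven in six variables and from cubics in fourteen variables.

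\subsection{Structure of the paper}

Section~\ref{sec:clifford} describes the Koszul complexes attached to $C_f$ and proves Theorem~\ref{thm:gldim}. Theorems~\ref{thm:quotient} and~\ref{thm:HH} are proved in Section~\ref{sec:derived}. In Section~\ref{sec:reconstruction} we prove Theorem~\ref{thm:main} and compare it with categorical Torelli theorems. Section~\ref{sec:applications} contains the applications. Appendix~\ref{appendix} proves the case of the symmetrizer lemma that we use.

\section{Generalized Clifford algebras}\label{sec:clifford}

\subsection{Basic definitions and notation}

Unadorned tensor products are over $\C$. Fix a basis $v_1,\dots,v_n$ of $V$, with dual basis $x_1,\dots,x_n$, and let $S=\C[x_1,\dots,x_n]$, so that $f\in S_d$. For a graded module $M$ we set $M(a)_i=M_{a+i}$.

We write $C=C_f$ and $C^e=C\ot C^{\mathrm{op}}$. Reversing tensors gives an isomorphism $C\cong C^{\mathrm{op}}$. Let $C_{\le p}$ be the span of the products of at most $p$ elements of $V$, with $C_{\le p}=0$ for $p<0$. The relations of $C$ are equivalent to the single identity
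\begin{equation}\label{eq:xi}
\xi^d=1\ot f,\qquad\text{where }\xi:=\sum_i v_i\ot x_i\in C\ot S .
\end{equation}
Let $\Gamma^j\subset V^{\ot j}$ be the space of symmetric tensors. It is spanned by the tensors $v^{\ot j}$, so the homogeneous version of $C$ is the graded algebra $A:=T(V)/(\Gamma^d)$. The space $\Gamma=\bigoplus_{j\geq 0}\Gamma^j$, with $\Gamma^j$ in degree $-j$, is a graded $S$-module on which $x_i$ acts by contracting the first tensor factor. It is the graded dual of $S$. Hence it is injective as a graded $S$-module, and its socle is $\Gamma^0=\C$.

Define $\nu\colon\Z\to\Z$ by
\[
\nu(2i)=id,\qquad \nu(2i+1)=id+1 .
\]
Thus $\nu$ lists, in increasing order, the integers congruent to $0$ or $1$ modulo $d$. The number $g$ counts the integers in $[1,n]$ that are not of this form.

An algebra $C$ is \emph{homologically smooth} if it is a perfect $C^e$-module. It is then \emph{twisted Calabi--Yau of dimension $m$} if $\Ext^i_{C^e}(C,C^e)$ is zero for $i\ne m$ and is an invertible bimodule for $i=m$. It is \emph{Calabi--Yau} if that bimodule is $C$.

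\subsection{The PBW theorem}

The first part of the following statement goes back to Roby \cite{Roby}, and the second is in \cite{BH}. We include a short proof of both.

\begin{prop}\label{prop:PBW}
The natural surjection $A\to\gr C$ is an isomorphism, and $C$ has a non-zero finite-dimensional module.
\end{prop}

\begin{proof}
Let $\zeta$ be a primitive $d$-th root of unity. If $ab=\zeta ba$, then $(a+b)^d=a^d+b^d$. Write $f=\ell_1^d+\dots+\ell_r^d$ with the $\ell_s$ linear. Choose a non-zero finite-dimensional space $M$ with operators $e_0,\dots,e_r$ such that $e_s^d=1$ and $e_se_t=\zeta e_te_s$ for $s<t$. For instance, take the regular representation of a twisted group algebra of $(\Z/d)^{r+1}$. Then $\pi(v)=\sum_{s\ge1}\ell_s(v)e_s$ satisfies $\pi(v)^d=f(v)$, so $M$ is a $C$-module.

In the same way, $v\mapsto\pi(v)\ot1+e_0\ot v$ defines an algebra map $C\to\End(M)\ot A$. It is filtered if we filter the target by the degree in $A$. The composite $A_p\to\gr_pC\to\End(M)\ot A_p$ is $a\mapsto e_0^p\ot a$, which is injective.
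\end{proof}

\subsection{Koszul complexes}

On $K:=A\ot\Gamma$ define $\partial(a\ot\gamma)=\sum_i av_i\ot x_i\gamma$. Then $\partial^d=0$, and $(K,\partial)$ is the Koszul $d$-complex of \cite{BDW}. It is the direct sum of the $\partial$-stable subspaces
\[
K_p=\bigoplus_jA_{p-j}\ot\Gamma^j,\qquad p\ge0 .
\]
It is known that $A$ is $d$-Koszul \cite{Ber,HKL}. We need the following more precise statement. A \emph{string of type $[a,b]$} is a subspace with a basis $e_a,\dots,e_b$ such that $e_j\in A\ot\Gamma^j$, $\partial e_j=e_{j-1}$ for $j>a$, and $\partial e_a=0$. Its \emph{length} is $b-a+1$. For example, $K_0$ is a string of type $[0,0]$.

\begin{lem}\label{lem:strings}
For $p\ge1$, the space $K_p$ is a direct sum of strings of length $d$ and of strings of type $[0,r]$ with $1\le r\le d-2$. Each of these types $[0,r]$ occurs in $K_p$ for infinitely many $p$.
\end{lem}

\begin{proof}
For $1\le i<p$, let $U_i=V^{\ot(i-1)}\ot\Gamma^2\ot V^{\ot(p-i-1)}$. The exterior algebra $T(V)/(\Gamma^2)$ is Koszul. By Backelin's criterion \cite[Ch.~1, Proposition~7.1 and Ch.~2, Theorem~4.1]{PP}, there is therefore a basis of $V^{\ot p}$ such that each $U_i$ is spanned by a subset of it. For a basis vector $e$, cut $\{1,\dots,p\}$ into blocks by separating $i$ from $i+1$ whenever $e\notin U_i$. Let $r(e)\ge1$ be the size of the last block.

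The subspace $V^{\ot(p-j)}\ot\Gamma^j$ is an intersection of some of the $U_i$, and it is spanned by those $e$ with $r(e)\ge j$. The kernel of its projection to $A_{p-j}\ot\Gamma^j$ is a sum of such intersections. It is spanned by those $e$ for which, in addition, some $d$ consecutive elements of $\{1,\dots,p-j\}$ lie in one block. So $A_{p-j}\ot\Gamma^j$ has a basis given by the $e$ such that
\[
\text{every block except the last has size less than }d,\qquad\text{and}\qquad 0\le r(e)-j<d .
\]
The map $\partial$ is induced by the inclusion $V^{\ot(p-j)}\ot\Gamma^j\subset V^{\ot(p-j+1)}\ot\Gamma^{j-1}$. Hence each $e$ satisfying the first condition contributes one string, of type $[\max(0,r-d+1),r]$ with $r=r(e)$. This string has length $d$ if $r\ge d-1$, and it has type $[0,r]$ otherwise.

For any set $I$ of indices, $\dim\bigcap_{i\in I}U_i$ is the number of words $a_1\cdots a_p$ in the letters $1,\dots,n$ with $a_i\le a_{i+1}$ for all $i\in I$. By inclusion--exclusion, the number of basis vectors with given blocks equals the number of words whose maximal weakly increasing runs are those blocks. The word $(12)^m1^r$ has runs of sizes $2,\dots,2,r$. Since $d\ge3$, the type $[0,r]$ occurs in $K_{2m+r}$ for every $m\geq 0$.
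\end{proof}

For $c\in\Z$, let $j_0<j_1<\cdots$ be the non-negative integers congruent to $c$ or $c+1$ modulo $d$. The differences $j_i-j_{i-1}$ alternate between $1$ and $d-1$. Let $K^c$ be the complex with $A\ot\Gamma^{j_i}$ in homological degree $i$ and with differentials $\partial^{\,j_i-j_{i-1}}$.

\begin{cor}\label{cor:Kc}
We have $H_i(K^c)=0$ for $i>0$. The space $H_0(K^c)$ is one-dimensional if $d\mid c$, and is infinite-dimensional otherwise.
\end{cor}

\begin{proof}
The interval $[a,b]$ of a string contains at most two of the $j_i$. If it contains two, as it does when the string has length $d$, then the string contributes an acyclic summand to $K^c$. Since $j_1\le d-1$, the strings whose interval contains exactly one of the $j_i$ are those of type $[0,r]$ with $j_0\le r<j_1$. Each of them contributes one dimension to $H_0$. If $d\mid c$, then $(j_0,j_1)=(0,1)$ and only $K_0$ contributes. Otherwise $j_1\ge2$, and the type $[0,j_1-1]$ occurs infinitely often.
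\end{proof}

\subsection{Bimodule resolutions}

On $C\ot\Gamma\ot C$ consider the bimodule endomorphisms
\[
\lambda(a\ot\gamma\ot b)=\sum_i av_i\ot x_i\gamma\ot b,\qquad
\rho(a\ot\gamma\ot b)=\sum_i a\ot x_i\gamma\ot v_ib .
\]
They commute, and $\lambda^d=\rho^d=1\ot f\ot 1$ by \eqref{eq:xi}. We obtain a complex $P^c$ of finitely generated free bimodules, with $C\ot\Gamma^{j_i}\ot C$ in homological degree $i$. The differential is $\lambda-\rho$ when $j_i-j_{i-1}=1$, and it is $\sum_{a+b=d-1}\lambda^a\rho^b$ when $j_i-j_{i-1}=d-1$. For $c=0$ this is the bimodule Koszul complex of \cite{BG}.

\begin{lem}\label{lem:Pc}
For every $c$ we have $H_i(P^c)=0$ for $i>0$. If $d\mid c$, then $H_0(P^c)=C$.
\end{lem}

\begin{proof}
Filter $P^c$ by the subspaces $\sum_{a+j+b\le p}C_{\le a}\ot\Gamma^j\ot C_{\le b}$. By Proposition~\ref{prop:PBW}, the associated graded is the same complex with $A$ in place of $C$. Filter each of its graded pieces by the degree of the last tensor factor. This is a finite filtration, and on the associated graded $\rho$ becomes zero. The result is $K^c\ot A$, so the first claim follows from Corollary~\ref{cor:Kc}. If $d\mid c$, then $H_0(P^c)$ is the quotient of $C\ot C$ by the elements $av\ot b-a\ot vb$ with $v\in V$. This quotient is $C$.
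\end{proof}

Define the bimodule $\Theta:=H_0(P^{-n-1})$. The next proposition is the first place where we use that $f$ is nondegenerate.

\begin{prop}\label{prop:duality}
For every $C$-bimodule $B$ and every $i\in\Z$ there is an isomorphism
\[
\HH^{g-i}(C,B)\cong\Tor_i^{C^e}(B,\Theta),
\]
natural in $B$.
\end{prop}

\begin{proof}
Let $M$ be a graded $S$-module. On $B\ot M$ we have commuting operators
\[
\xi_l(b\ot m)=\sum_s v_sb\ot x_sm,\qquad \xi_r(b\ot m)=\sum_s bv_s\ot x_sm,
\]
with $\xi_l^d=\xi_r^d=f$. Put $D_0=\xi_l-\xi_r$ and $D_1=\sum_{a+b=d-1}\xi_l^a\xi_r^b$. Let $Y(M)$ be the complex with $B\ot M_{\nu(i)}$ in cohomological degree $i\in\Z$, and with differential $D_0$ in even degrees and $D_1$ in odd degrees. Then $Y(S)=\Hom_{C^e}(P^0,B)$, so $Y(S)$ computes $\HH^\bullet(C,B)$. The same formulas define a complex $\mathcal Y$ of quasi-coherent sheaves on $\PP^{n-1}=\operatorname{Proj}S$, with terms $B\ot\cO(\nu(i))$ for $i\in\Z$.

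We claim that $\mathcal Y$ is exact. Fix $s$, adjoin $\epsilon$ with $\epsilon^2=0$, and add to $\xi_l$ the operator of left multiplication by $\epsilon v_s$. The new operator still commutes with $\xi_r$. Substituting $x_s+\epsilon$ for $x_s$ in \eqref{eq:xi} shows that its $d$-th power is $f+\epsilon\,\partial f/\partial x_s$. The operators $D_0,D_1$ become $D_0+\epsilon D_0'$ and $D_1+\epsilon D_1'$, and their product in either order is $\epsilon\,\partial f/\partial x_s$. That is,
\[
D_0'D_1+D_0D_1'=D_1'D_0+D_1D_0'=\partial f/\partial x_s .
\]
So multiplication by $\partial f/\partial x_s$ is a null-homotopic map $\mathcal Y\to\mathcal Y(d-1)$. The partial derivatives have no common zero on $\PP^{n-1}$, and the claim follows.

The \v{C}ech double complex of $\mathcal Y$ for the standard affine cover is bounded in the \v{C}ech direction, so its total complex is acyclic. Taking sheaf cohomology first gives a spectral sequence converging to zero. Its first page has two non-zero rows: row $0$ is $Y(S)$, and row $n-1$ is $Y(\Gamma(n))$. The differential on the $n$-th page is therefore an isomorphism
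\[
H^{i-n}(Y(\Gamma(n)))\cong H^i(Y(S)).
\]

The term of $Y(\Gamma(n))$ in degree $i$ is $B\ot\Gamma^{-n-\nu(i)}$. The interval $[-n+1,-1]$ contains exactly $\lceil n/d\rceil-1+\lfloor n/d\rfloor$ integers congruent to $0$ or $1$. Hence $-n-\nu(i)\ge0$ if and only if $i\le g-n$. These exponents are the integers $j_0<j_1<\cdots$ attached to $c=-n-1$. Finally, under the identification $B\ot_{C^e}(C\ot\Gamma\ot C)=B\ot\Gamma$, the operators $\lambda$ and $\rho$ become $\xi_r$ and $\xi_l$. Up to the signs of the differentials, $Y(\Gamma(n))$ is thus the complex $B\ot_{C^e}P^{-n-1}$, with homological degree $i$ placed in cohomological degree $g-n-i$. Now apply Lemma~\ref{lem:Pc}.
\end{proof}

\subsection{Global dimension}

\begin{proof}[Proof of Theorem~\ref{thm:gldim}]
By Proposition~\ref{prop:duality}, $\HH^i(C,-)=0$ for $i>g$. So $C$ has projective dimension at most $g$ as a bimodule. It also has the resolution $P^0$ by finitely generated free bimodules, so it is homologically smooth. Since $\Ext^i_C(M,M')=\HH^i(C,\Hom_\C(M,M'))$, the global dimension is at most $g$ on either side.

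Let $M$ be a non-zero finite-dimensional right module, which exists by Proposition~\ref{prop:PBW}. Taking $B=\Hom_\C(M,C)=M^*\ot C$ in Proposition~\ref{prop:duality} gives
\[
\Ext^g_C(M,C)\cong\Theta\ot_CM^*=H_0(P^{-n-1}\ot_CM^*).
\]
Filter the last complex by the subspaces $\sum_j C_{\le p-j}\ot\Gamma^j\ot M^*$. The operator $\rho$ lowers this filtration, so the associated graded is $K^{-n-1}\ot M^*$. This has no higher homology, and therefore
\begin{equation}\label{eq:grTheta}
\gr(\Theta\ot_CM^*)\cong H_0(K^{-n-1})\ot M^*\ne0 .
\end{equation}
Thus $M$ has projective dimension $g$. As $C\cong C^{\mathrm{op}}$, all three dimensions in the theorem equal $g$.

Taking $B=C^e$ and using naturality, we find that the bimodule $\Ext^i_{C^e}(C,C^e)$ is $\Theta$ for $i=g$ and is zero otherwise. If $d\mid n+1$, then $\Theta=C$ by Lemma~\ref{lem:Pc}. If $d\nmid n+1$, then $\Theta\ot_CM^*$ is infinite-dimensional, by \eqref{eq:grTheta} and Corollary~\ref{cor:Kc}. In that case $\Theta$ is not finitely generated as a right module, so it is not invertible.
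\end{proof}

\section{Matrix factorizations}\label{sec:derived}

In this section we identify $C$ with a quotient of $\cD$. We then bound the degrees in which passing to the quotient can change Hochschild cohomology.

\subsection{The category of graded matrix factorizations}

Let $Q=S[w]$ with $\deg w=1$, let $R=Q/(F)$, and let $k=R/R_{>0}$. The form $F=w^d-f$ is nondegenerate. We use the following known results about the dg-category $\cD$ of graded matrix factorizations of $F$ of finite rank.

\begin{enumerate}[(MF1)]
\item The homotopy category $H^0(\cD)$ is the quotient of the bounded derived category of finitely generated graded $R$-modules by the perfect complexes. On it, $(d)\cong[2]$. See \cite{Buc,Orl}.
\item The dg-category $\cD$ is smooth and proper, with Serre functor $\Se=(-n-1)[n+1]$. See \cite[Theorem~1.2 and Lemma~2.11]{FK}.
\item The Hochschild cohomology $\HH^\bullet(\cD)$ is a direct sum indexed by the $d$-th roots of unity. The summand indexed by $1$ is the subalgebra $\bigoplus_j\Jac(F)_{jd}$, with $\Jac(F)_{jd}$ in degree $2j$. The other summands vanish unless $d\mid n+1$, in which case they lie in degree $(n+1)(d-2)/d=g$. See \cite[Theorem~5.39]{BFK}, and also \cite[\S3]{LZ1} for the product.
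\end{enumerate}

We write $\Hom_\cD$ for morphisms in $H^0(\cD)$, and $\Hom_R$ and $\Ext_R$ for the functors computed in the category of graded modules and maps of degree zero. The objects $k(b)$, $b\in\Z$, generate $H^0(\cD)$ as a thick subcategory. Indeed, the partial derivatives of $F$ act by zero on $H^0(\cD)$. So, up to shift and twist, any complex is a summand of its tensor product with the Koszul complex on these derivatives, and that product has cohomology of finite length.

Let $\widehat P$ be a complete resolution of $k$ by finitely generated graded free $R$-modules. The Tate cohomology of an arbitrary graded $R$-module $M$ is
\[
h^i(M):=H^i\Hom_R(\widehat P,M),\qquad i\in\Z .
\]
It has long exact sequences, commutes with filtered colimits, and vanishes on injective modules. There is a natural map $\Ext^i_R(k,M)\to h^i(M)$, compatible with connecting maps, which is bijective for $i>n$. If $M$ is finitely generated, then $h^i(M)=\Hom_\cD(k,M[i])$, and the natural map is induced by the quotient functor \cite{Buc}.

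\subsection{An injective resolution}

Let $G:=C\ot\Gamma$, a graded $S$-module with $C$ in degree zero. By \eqref{eq:xi}, it becomes an $R$-module if we set
\[
w\cdot(a\ot\gamma)=\sum_i av_i\ot x_i\gamma .
\]
Left multiplication by $C$ commutes with the action of $R$.

\begin{lem}\label{lem:Tate}
We have $h^i(G(-b))=0$ unless $b=\nu(i)$. The natural map $C=\Hom_R(k,G)\to h^0(G)$ is bijective.
\end{lem}

\begin{proof}
The module $G$ is a direct sum of copies of $\Gamma$, so it is injective as a graded $S$-module. Hence the graded $R$-module $I$ of all $S$-linear maps $R\to G$ is injective. By adjunction, its socle is the socle of $G$ over $S$, namely $C\ot\Gamma^0$, which lies in degree zero.

Let $w_1$ and $w_2$ be the operators on $I$ given by the action of $w$ on $R$ and on $G$ respectively. They commute, and both have $d$-th power $f$. The $S$-dual of $R$ is a free $R$-module of rank one. So, up to a shift of the grading, $I\cong G[w_1]/(w_1^d-w_2^d)$. The factors $w_1-w_2$ and $\sum_{a+b=d-1}w_1^aw_2^b$ of $w_1^d-w_2^d$ are monic in $w_1$, so on $I$ the kernel of each is the image of the other. Using them alternately gives an exact complex of injective modules
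\[
I^\bullet,\qquad I^i=I(\nu(i)),\qquad i\in\Z .
\]
Let $Z^i$ be its module of cocycles in degree $i$. Then $Z^0=\ker(w_1-w_2)$ consists of the $R$-linear maps $R\to G$, so $Z^0=G$. For $m\gg0$, dimension shifting gives
\[
h^i(G(-b))\cong h^{i+m}(Z^{-m}(-b))\cong\Ext_R^{i+m}(k,Z^{-m}(-b))\cong H^i\Hom_R(k,I^\bullet(-b)).
\]
For $i=b=0$, this identifies the map $\Hom_R(k,G)\to h^0(G)$, up to sign, with the projection from cocycles to cohomology. Now $\Hom_R(k,I^i(-b))$ is $C$ if $b=\nu(i)$ and is zero otherwise. So the complex $\Hom_R(k,I^\bullet(-b))$ has at most one non-zero term, and both claims follow.
\end{proof}

Let $T=k(2)\oplus\dots\oplus k(d-1)$, and let $\cT\subset H^0(\cD)$ be the thick subcategory that it generates. The module $G$ is the union of the finite-dimensional submodules
\[
G_p=\bigoplus_jC_{\le p-j}\ot\Gamma^j,\qquad p\ge0,
\]
and $G_0=k$.

\begin{lem}\label{lem:layers}
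For $p\ge1$, the module $G_p/G_{p-1}$ lies in $\cT$.
\end{lem}

\begin{proof}
Each $x_i$ maps $G_p$ into $G_{p-1}$. By Proposition~\ref{prop:PBW}, $G_p/G_{p-1}$ is therefore the space $K_p$, regarded as a module over $R/(x_1,\dots,x_n)=\C[w]/(w^d)$ on which $w$ acts by $\partial$. We decompose it using Lemma~\ref{lem:strings}. A string of type $[a,b]$ is a cyclic module with composition factors $k(a),\dots,k(b)$.

A string of length $d$ is a twist of $R/(x_1,\dots,x_n)$. This module is perfect, because $x_1,\dots,x_n$ is a regular sequence in $R$. So it is zero in $H^0(\cD)$. A string of type $[0,r]$ with $1\le r\le d-2$ embeds in the perfect module of type $[0,d-1]$. The quotient has composition factors $k(r+1),\dots,k(d-1)$, all of which lie in $\cT$. Hence the string lies in $\cT$ as well.
\end{proof}

\subsection{The equivalence}

Let $\cE$ be Drinfeld's dg-quotient \cite{Dri} of $\cD$ by the object $T$. Its homotopy category is the Verdier quotient $H^0(\cD)/\cT$, and we write $\Hom_\cE$ for morphisms there.

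\begin{proof}[Proof of Theorem~\ref{thm:quotient}]
By Lemma~\ref{lem:layers}, the inclusions $\iota_p\colon k\to G_p$ become invertible in $H^0(\cE)$. By Lemma~\ref{lem:Tate},
\begin{equation}\label{eq:orthogonal}
\varinjlim_p\Hom_\cD(T',G_p)=0
\end{equation}
when $T'$ is a shift of $k(b)$ with $2\le b\le d-1$. Hence \eqref{eq:orthogonal} holds for all $T'\in\cT$.

We claim that, for every object $Y$, the map
\[
\varinjlim_p\Hom_\cD(Y,G_p)\to\Hom_\cE(Y,k),\qquad u\mapsto\iota_p^{-1}u,
\]
is bijective. Any morphism $Y\to k$ in $H^0(\cE)$ has the form $s^{-1}u$, where $u\colon Y\to Z$ and $s\colon k\to Z$ are morphisms in $H^0(\cD)$ and the fibre $T'$ of $s$ lies in $\cT$. By \eqref{eq:orthogonal}, the composite $T'\to k\to G_p$ is zero for large $p$. Then $\iota_p=qs$ for some $q\colon Z\to G_p$, and $s^{-1}u=\iota_p^{-1}qu$. This proves surjectivity. A morphism $Y\to G_p$ which vanishes in $H^0(\cE)$ factors through an object of $\cT$, so it vanishes in the colimit by \eqref{eq:orthogonal}. This proves the claim.

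It follows that $\Hom_\cE(k,k[i])=h^i(G)$, which is zero for $i\ne0$. Left multiplication by $a\in C_{\le q}$ gives $R$-linear maps $a\colon G_p\to G_{p+q}$, and $\theta(a):=\iota_{p+q}^{-1}\,a\,\iota_p$ does not depend on $p$ or $q$. So $\theta\colon C\to\Hom_\cE(k,k)$ is an algebra map. Taking $p=0$ identifies it with the bijection in Lemma~\ref{lem:Tate}. The dg-algebra of endomorphisms of $k$ in $\cE$ is therefore quasi-isomorphic to $C$.

It remains to show that $k$ generates $H^0(\cE)$ as a thick subcategory. By (MF1), the objects $k,k(1),\dots,k(d-1)$ generate, and all but the first two are zero. The perfect module of type $[0,d-1]$ has exactly these $d$ composition factors, so $k(1)$ is a shift of $k$ in $H^0(\cE)$.
\end{proof}

\subsection{Two degree bounds}

Let $\varphi\colon\Z\to\Z$ be the function with $\varphi(0)=0$ for which $\varphi(a)-\varphi(a-1)$ is $0$ if $a\equiv0,1\pmod d$, and is $1$ otherwise. Then
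\[
\varphi(a+d)=\varphi(a)+d-2,\qquad\text{and}\qquad\varphi(a)=a-1\ \text{ for }\ 2\le a\le d-1 .
\]

\begin{lem}\label{lem:bounds}
\leavevmode
\begin{enumerate}[(i)]
\item $\Hom_\cD(T,T[t])=0$ for $t<0$, and the projections onto the $d-2$ summands of $T$ form a basis of $\Hom_\cD(T,T)$.
\item $\Hom_\cD(\Se T,T[t])=0$ for $t<g$.
\end{enumerate}
\end{lem}

\begin{proof}
Tate's minimal resolution of $k$ over the hypersurface ring $R$ \cite{Tate} has, in homological degree $t$, the sum of the modules $\bigwedge^jQ_1\ot R(-j-ud)$ with $j+2u=t$ and $u\ge0$. This computes $\Hom_\cD(k(a),k(b)[t])$ for large $t$. Using $(d)\cong[2]$, we get for all $t$ that
\[
\Hom_\cD(k(a),k(b)[t])\cong\bigoplus\big(\textstyle\bigwedge^jQ_1\big)^*,
\]
where the sum is over the integers $j,u$ with $0\le j\le n+1$ and
\begin{equation}\label{eq:ju}
a-b=j+ud,\qquad t=j+2u .
\end{equation}
Let $2\le a,b\le d-1$. Any integer solution of \eqref{eq:ju} satisfies
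\[
t=a-b-u(d-2)=\varphi(a-ud)-\varphi(b)=\varphi(b+j)-\varphi(b).
\]
If $j=0$, then $a=b$ and $u=t=0$. If $j>0$, then $t$ counts the integers in $(b,b+j]$ that are not congruent to $0$ or $1$. The last integer $b+j\equiv a$ is one of them, so $t\ge1$. This proves (i).

By (MF2), $\Hom_\cD(\Se k(a),k(b)[t])=\Hom_\cD(k(a-n-1),k(b)[t-n-1])$. If this space is non-zero, then adding $n+1$ to $j$ gives a solution of \eqref{eq:ju} with $j\ge n+1$. Among the $n$ integers in $(b,b+n]$, at most $2\lceil n/d\rceil$ are congruent to $0$ or $1$. Counting $b+j$ as well, we obtain
\[
t\ge n-2\lceil n/d\rceil+1\ge g.\qedhere
\]
\end{proof}

\subsection{Hochschild cohomology}

\begin{prop}\label{prop:comparison}
There is a map of graded algebras $\HH^\bullet(\cD)\to\HH^\bullet(C)$ which is bijective in degrees at most $g-2$ and injective in degree $g-1$.
\end{prop}

\begin{proof}
By Theorem~\ref{thm:quotient} and Morita invariance, we may replace $C$ by $\cE$. Let $\Lambda=\cD(T,T)$ be the dg-algebra of endomorphisms of $T$. Drinfeld's construction gives a triangle of $\cD$-bimodules
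\[
W\to\cD\to\cE\xrightarrow{+},\qquad W:=\cD(T,-)\Lot_\Lambda\cD(-,T).
\]
Restriction from $\cE$ to $\cD$ is fully faithful on derived categories of modules \cite{Dri}. Equivalently, $\cE\Lot_\cD\cE\cong\cE$. Thus the functor $\cE\Lot_\cD-\Lot_\cD\cE$ sends the diagonal bimodule of $\cD$ to that of $\cE$, and so it induces an algebra map $\HH^\bullet(\cD)\to\HH^\bullet(\cE)$. By adjunction, this is the map $\HH^\bullet(\cD,\cD)\to\HH^\bullet(\cD,\cE)$ in the long exact sequence of the triangle. It therefore suffices to prove that
\begin{equation}\label{eq:vanishing}
\HH^t(\cD,W)=0\quad\text{for }t<g .
\end{equation}

Let $\cD^!=\RHom_{\cD^e}(\cD,\cD^e)$. Since $\cD$ is smooth,
\[
\RHom_{\cD^e}(\cD,W)\cong\cD^!\Lot_{\cD^e}W\cong M\Lot_{\Lambda^e}\Lambda,\qquad M:=\cD^!(T,T).
\]
Since $\cD$ is also proper, $\cD^!$ represents the inverse of the Serre functor \cite{Shk}. So $H^t(M)=\Hom_\cD(\Se T,T[t])$, which vanishes for $t<g$ by Lemma~\ref{lem:bounds}(ii).

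Let $\Lambda_0\cong\C^{d-2}$ be the subalgebra of $\Lambda$ spanned by the projections onto the summands of $T$. By Lemma~\ref{lem:bounds}(i), the complex $\overline\Lambda=(\Lambda/\Lambda_0)[1]$ has no cohomology in negative degrees. As $\Lambda_0$ is separable, $M\Lot_{\Lambda^e}\Lambda$ is computed by the reduced Hochschild chain complex relative to $\Lambda_0$:
\[
\bigoplus_{p\ge0}M\ot_{\Lambda_0^e}\big(\overline\Lambda^{\,\ot_{\Lambda_0}p}\big).
\]
The partial sums form an exhaustive increasing filtration by subcomplexes. By the K\"unneth formula over the semisimple algebras $\Lambda_0$ and $\Lambda_0^e$, each graded piece has no cohomology in degrees less than $g$. The same is then true of each partial sum, and hence of their union. This proves \eqref{eq:vanishing}.
\end{proof}

Theorem~\ref{thm:HH} follows from Proposition~\ref{prop:comparison} and (MF3).

\begin{rem}
Bijectivity can fail in degree $g-1$. For a binary cubic we have $g=1$ and $\HH^0(\cD)=\C$, while $\HH^0(C)$ is the coordinate ring of an affine curve \cite{Haile}.
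\end{rem}

\section{Reconstruction of the form}\label{sec:reconstruction}

\subsection{Veronese subrings}

Call a graded algebra $J=S/\mathfrak a$ \emph{admissible of type $(n,d)$} if $d\ge3$, the ideal $\mathfrak a$ is generated by a regular sequence of $n$ forms of degree $d-1$, and
\[
\sigma:=n(d-2)\ge2d .
\]
In particular $n\ge3$. Such an algebra is Gorenstein with socle $J_\sigma$, so the pairings $J_a\times J_{\sigma-a}\to J_\sigma$ are perfect. Consequently,
\begin{equation}\label{eq:Macaulay}
\text{if }y\in J_a,\quad yJ_b=0,\quad b\geq 0\quad\text{and}\quad a+b\le\sigma,\quad\text{then }y=0 .
\end{equation}
Put $\widetilde J=J[w]/(w^{d-1})$, and define the graded algebra
\[
E(J)=\bigoplus_{j\ge0}E(J)_j,\qquad E(J)_j=\widetilde J_{jd}=\bigoplus_{a=0}^{d-2}w^aJ_{jd-a}.
\]
We call the exponent $a$ the \emph{weight}. Our aim is to recover $J$ from $E(J)$ without being given the weights. Below, $J$ and $J'=S'/\mathfrak a'$ are admissible of types $(n,d)$ and $(n',d')$.

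\begin{lem}\label{lem:weights}
Let $\psi\colon E(J)\to E(J')$ be an isomorphism of graded algebras which preserves weights. Then $d=d'$, and $\psi$ is the restriction of a graded isomorphism $\widetilde J\to\widetilde J'$ which maps $J$ onto $J'$ and maps $w$ to a multiple of $w$.
\end{lem}

\begin{proof}
The weights in $E(J)_1$ are $0,\dots,d-2$, so $d=d'$. On the parts of weight $0$ and $1$ in degree one, $\psi$ gives isomorphisms $\psi_0\colon J_d\to J'_d$ and $\psi_1\colon J_{d-1}\to J'_{d-1}$, where $\psi(wp)=w\psi_1(p)$. For $\ell\in J_1$ and $p,q\in J_{d-1}$, the element
\[
w\,\psi_1(p)\,\psi_0(\ell q)=\psi(w\ell pq)
\]
is symmetric in $p$ and $q$. Apply Lemma~\ref{lem:symmetrizer} to the map $J'_{d-1}\to J'_d$ given by $\psi_1(q)\mapsto\psi_0(\ell q)$. We get a unique $\alpha(\ell)\in J'_1$ such that
\[
\psi_0(\ell q)=\alpha(\ell)\psi_1(q)\quad\text{for all }q\in J_{d-1}.
\]
The map $\alpha$ is linear, and the same construction for $\psi^{-1}$ gives its inverse. Since $J_1=S_1$ and $J'_1=S'_1$, we may use $\alpha$ to identify $S$ with $S'$.

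Let $\beta\colon S_{d-1}\to J'_{d-1}$ be the composite of $\psi_1$ with the projection $S_{d-1}\to J_{d-1}$. For a monomial $m$ of degree $d-2$ we have $x_i\beta(x_jm)=\psi_0(x_ix_jm)=x_j\beta(x_im)$. Exchanging variables one at a time gives $p\beta(q)=q\beta(p)$ for all $p,q\in S_{d-1}$. By Lemma~\ref{lem:symmetrizer}, $\beta$ is $c$ times the projection $S_{d-1}\to J'_{d-1}$, for some $c\in\C^\times$. Comparing kernels gives $\mathfrak a_{d-1}=\mathfrak a'_{d-1}$. So $J=J'$, and both $\psi_0$ and $\psi_1$ are multiplication by $c$. After rescaling all the variables, including $w$, by a $d$-th root of $c$, we may assume that $c=1$.

We now show, by induction on $a$, that $\psi$ is the identity on $w^aJ_{d-a}$. Let $2\le a\le d-2$ and $y\in w^aJ_{d-a}$. Then
\[
yJ_d\subset w^aJ_{2d-a}=(wJ_{d-1})(w^{a-1}J_{d-a+1}),
\]
and $\psi$ is the identity on the right-hand side. Hence $(\psi(y)-y)J_d=0$, and $\psi(y)=y$ by \eqref{eq:Macaulay}. As $E(J)$ is generated in degree one, $\psi$ is the identity.
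\end{proof}

\subsection{Recovering the weights}

\begin{prop}\label{prop:Veronese}
If $E(J)\cong E(J')$ as graded algebras, then $d=d'$ and $J\cong J'$ as graded algebras.
\end{prop}

\begin{proof}
By symmetry we may assume that $d'\le d$. Write $E=E(J)$, and fix an isomorphism $\psi\colon E\to E(J')$. We will modify $\psi$ so that it preserves weights.

Step 1: we make the second weight grading linear. The two weight gradings define cocharacters $\tau$ and $\tau'$ of the linear algebraic group of graded automorphisms of $E$. Maximal tori are conjugate. So, after composing $\psi$ with an automorphism of $E$, we may assume that $\tau$ and $\tau'$ commute. Then $\tau'$ takes values in the group of automorphisms preserving the weights of $E$. By Lemma~\ref{lem:weights}, this group is the image of the algebraic group $H=\Aut_{\mathrm{gr}}(J)\times\C^\times$, where $\C^\times$ rescales $w$. A surjection of linear algebraic groups maps maximal tori onto maximal tori. Hence some positive power of $\tau'$ lifts to a cocharacter of $H$.

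We conclude that there are a basis $y_1,\dots,y_n$ of $S_1$ and rational numbers $\mu_0,\dots,\mu_n$ with the following property. Set $y_0=w$ and give $y_i$ the degree $\mu_i$. Then $\mathfrak a$ is homogeneous, and the resulting grading of $\widetilde J$ restricts on $E$ to the weight grading of $E(J')$. We call this grading the $\mu$-degree.

Step 2: we find the $\mu$-degrees of the relations. The ideal $(\mathfrak a,w^{d-1})$ is generated by a regular sequence of $n+1$ forms of degree $d-1$, which we can choose to be $\mu$-homogeneous. Suppose that exactly $m$ of the variables have $\mu$-degree $\mu$, and set all the other variables to zero. The generators still have no non-trivial common zero, so at least $m$ of them remain non-zero. These have $\mu$-degree $(d-1)\mu$. Summing over $\mu$ shows that exactly $m$ generators have $\mu$-degree $(d-1)\mu$. Therefore $\widetilde J$ has the same bigraded Hilbert series as
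\[
\C[y_0,\dots,y_n]/(y_0^{d-1},\dots,y_n^{d-1}).
\]

Step 3: exactly one $\mu_i$ is non-zero. Form the weakly increasing list in which each of $\mu_0,\dots,\mu_n$ is repeated $d-2$ times. By Step 2, the $\mu$-degrees that occur in $\widetilde J_t$ are the sums of $t$ entries of this list. On the other hand, $J'$ is admissible, so the $\mu$-degrees that occur in $E_1=\widetilde J_d$, and also in $E_2=\widetilde J_{2d}$, are exactly $0,1,\dots,d'-2$.

Consider the smallest values. The first $d$ entries have sum zero, and so do the next $d$. As the list is weakly increasing, these $2d$ entries are all zero. Thus every $\mu_i\ge0$. Now consider the largest values. The last $d$ entries and the last $2d$ entries have the same sum $d'-2>0$. So, if $m$ denotes the number of positive $\mu_i$, then $0<m(d-2)\le d$.

If $m(d-2)=d$, then the part of $E_1$ of largest $\mu$-degree is one-dimensional. But this part is isomorphic to $J'_2$, which has dimension at least $\binom{n'}2>1$. So $m(d-2)<d$, and either $m=1$, or $m=2$ and $d=3$. In the second case at least three different $\mu$-degrees occur in $E_1$. This forces $d'\ge4$, contrary to $d'\le d$. Hence $m=1$.

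Step 4: conclusion. Let $y$ be the variable whose $\mu$-degree $\mu$ is positive. The $\mu$-degrees in $E_1$ are $0,\mu,\dots,(d-2)\mu$, so $\mu=1$ and $d=d'$. If $y=w$, then $\psi$ preserves weights. Otherwise $y\in S_1$, and Step 2 shows that $\mathfrak a$ is generated by $y^{d-1}$ and by forms that do not involve $y$. Exchanging $y$ and $w$ is then an automorphism of $\widetilde J$, and it turns the weight into the $\mu$-degree. Its composite with $\psi$ preserves weights. In both cases Lemma~\ref{lem:weights} gives $J\cong J'$.
\end{proof}

\subsection{Proof of the main theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The implications (i)$\Rightarrow$(ii)$\Rightarrow$(iii)$\Rightarrow$(iv) are clear. Global dimension is a Morita invariant, so (iii) implies $g(n,d)=g(n',d')$ by Theorem~\ref{thm:gldim}. It therefore suffices to prove (iv)$\Rightarrow$(i) when both numbers are at least $5$.

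Let $J=\Jac(f)$. Since $5\le g<n(d-2)/d+1$, we have $n(d-2)>4d$, so $J$ is admissible. Moreover $\widetilde J=\Jac(F)$. The Veronese ring $\bigoplus_jQ_{jd}$ is quadratic. The kernel of its surjection onto $E=E(J)$ is generated by its part with $j=1$, because the Jacobian ideal of $F$ is generated in degree $d-1$. Hence $E$ is quadratic:
\[
E=\Sym(E_1)/\big(\ker(\Sym^2E_1\to E_2)\big).
\]
As $g\ge5$, Theorem~\ref{thm:HH} gives $E_1\cong\HH^2(C_f)$ and $E_2\hookrightarrow\HH^4(C_f)$, compatibly with products. Therefore
\[
E\cong\Sym\big(\HH^2(C_f)\big)\big/\big(\ker(\Sym^2\HH^2(C_f)\to\HH^4(C_f))\big).
\]
The same holds for $f'$. Derived equivalent algebras over a field have isomorphic Hochschild cohomology algebras \cite{Ric}. So (iv) implies $E(\Jac(f))\cong E(\Jac(f'))$. By Proposition~\ref{prop:Veronese}, $d=d'$ and $\Jac(f)\cong\Jac(f')$ as graded algebras. In particular $n=n'$, and after a linear change of variables $f$ and $f'$ have the same Jacobian ideal. By the homogeneous Mather--Yau theorem \cite[Proposition~1.1]{Don}, two forms of the same degree with the same Jacobian ideal are equivalent.
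\end{proof}

\subsection{Relation to categorical Torelli theorems}

If we allowed $d=2$, then no objects would be removed in Theorem~\ref{thm:quotient}. The statement would become the description of matrix factorizations of a quadric by its even Clifford algebra, due to Buchweitz, Eisenbud and Herzog \cite{BEH}.

For $d\le n+1$, Orlov's theorem \cite{Orl} identifies $H^0(\cD)$ with the Kuznetsov component of the derived category of $X_f$. When $d\mid n+1$, this category is Calabi--Yau of dimension $g$ \cite{Kuz}. This gives a geometric explanation for the Calabi--Yau property in Theorem~\ref{thm:gldim}.

The idea of recovering a hypersurface from pieces of its Jacobian ring, using symmetrizers, is due to Donagi \cite{Don}. Huybrechts and Rennemo \cite{HR} found the Jacobian ring in the Hochschild theory of the Kuznetsov component and deduced a Torelli theorem. Their approach was extended by Pirozhkov \cite{Pir} and by Lin and Zhang \cite{LZ1,LZ2}; in particular, \cite{LZ2} uses the $d$-th Veronese subring of the Jacobian ring as a categorical invariant. The categorical results start from an equivalence between the proper categories themselves. They do not apply directly to Clifford algebras, since an equivalence between the quotients $\cE$ need not, a priori, lift to the categories $\cD$. Proposition~\ref{prop:comparison} allows us to avoid constructing such a lift.

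\section{Applications}\label{sec:applications}

\subsection{Hereditary Clifford algebras}

\begin{cor}
The algebra $C_f$ is hereditary if and only if $n=2$, or $d=3$ and $n\le4$. In these cases it is formally smooth.
\end{cor}

\begin{proof}
The smallest positive integer not congruent to $0$ or $1$ modulo $d$ is $2$. The next one is $5$ if $d=3$, and is $3$ if $d\ge4$. So $g\ge1$ always, and $g=1$ exactly in the listed cases. By Theorem~\ref{thm:gldim}, $\HH^2(C_f,-)$ then vanishes, which is equivalent to formal smoothness.
\end{proof}

\subsection{Derivations and deformations}

\begin{cor}
If $g\ge3$, then every derivation of $C_f$ is inner. If $g\ge4$, then the space of first order deformations of $C_f$, up to equivalence, has dimension $\binom{n+d}{d}-(n+1)^2$.
\end{cor}

\begin{proof}
These are the cases $i=1$ and $i=2$ of Theorem~\ref{thm:HH}. The $n+1$ partial derivatives of $F$ form a regular sequence of degree at least two, so they have no linear syzygies. This gives the stated dimension for $\Jac(F)_d$.
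\end{proof}

\subsection{Families of Calabi--Yau algebras}

\begin{cor}
Let $m\ge5$, and let $f$ range over the nondegenerate forms of degree $m+2$ in $m+1$ variables. The algebras $C_f$ are finitely presented Calabi--Yau algebras of dimension $m$, all with the same associated graded algebra. Their derived equivalence classes correspond bijectively to the projective equivalence classes of smooth hypersurfaces of degree $m+2$ in $\PP^m$.
\end{cor}

\begin{proof}
Here $d=n+1$ and $g=m$. Apply Proposition~\ref{prop:PBW} and Theorems~\ref{thm:gldim} and~\ref{thm:main}. Over $\C$, a form is equivalent to each of its non-zero multiples, so equivalence of forms is the same as projective equivalence of the hypersurfaces $\{f=0\}$.
\end{proof}

\appendix

\section{The symmetrizer lemma}\label{appendix}

The following is a special case of the symmetrizer lemma of Donagi and Green \cite{Don,DG}. We give a direct proof in the range that we need.

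\begin{lem}\label{lem:symmetrizer}
Let $J=S/\mathfrak a$ be admissible of type $(n,d)$, and let $e\in\{0,1\}$. Suppose that a linear map $\theta\colon S_{d-1}\to J_{d-1+e}$ satisfies $p\,\theta(q)=q\,\theta(p)$ for all $p,q\in S_{d-1}$. Then $\theta$ is multiplication by a unique element of $J_e$.
\end{lem}

\begin{proof}
Put $t=\sigma-(d-1)-e$, so that $t\ge d$. Consider the map
\[
\Phi\colon S_{d-1}\ot S_t\to J_\sigma,\qquad p\ot y\mapsto\theta(p)y .
\]
The kernel of the multiplication $S_{d-1}\ot S_t\to S_{\sigma-e}$ is spanned by the elements
\[
x_im\ot x_jm'-x_jm\ot x_im',
\]
where $m$ and $m'$ are monomials of degrees $d-2$ and $t-1$. Since $t-1\ge d-1$, we can write $m'=qy$ with $q$ of degree $d-1$. Then
\[
\Phi(x_im\ot x_jm')=\theta(x_im)\,q\,x_jy=\theta(q)\,x_ix_jmy,
\]
which is symmetric in $i$ and $j$. So $\Phi$ factors through $S_{\sigma-e}$. It also vanishes on $S_{d-1}\ot\mathfrak a_t$, and $S_{d-1}\mathfrak a_t=\mathfrak a_{\sigma-e}$. Hence it factors through a linear map $J_{\sigma-e}\to J_\sigma$. By Gorenstein duality, this map is multiplication by some $z\in J_e$. Now $(\theta(p)-zp)J_t=0$ for all $p$, so $\theta(p)=zp$ by \eqref{eq:Macaulay}. Uniqueness of $z$ also follows from \eqref{eq:Macaulay}.
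\end{proof}

\end{document}
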